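# Scatteredness and Rank of Tree-Automatic Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The FC-rank of a linear order measures how often points at finite distance must be identified before the order becomes trivial or dense. For orders presented by tree automata, this rank is known to lie below $\omega^\omega$. The bound gives no way to compute the rank, or to tell whether the order is scattered. We solve both problems. Given deterministic automata, scatteredness is decidable in exponential time and the FC-rank is computable in elementary time, which is triple exponential for scattered orders. The proof eliminates rank conditions in favor of atomic statements about finitely many fixed orders, and it bounds the automata size by the parameters of these statements.

**Keywords:** Automatic Structures, Linear Orders, Quantifier Elimination, Complexity

## 1. Introduction

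A linear order is *tree-automatic* if its elements are finite trees and both its domain and its order relation are recognized by finite automata. The first-order theory of such an order is decidable. However, the two notions on which Hausdorff's analysis of linear orders rests are not first-order. An order is *scattered* if it contains no copy of the rationals. Its *FC-rank* is the ordinal number of *condensation* steps after which it stops changing, where one step identifies points at finite distance.

For orders presented by word automata, both notions are well understood. Khoussainov, Rubin, and Stephan [2005] proved that the FC-rank is finite. One can therefore condense until nothing changes. This decides scatteredness, and it yields the rank and, for a well-order, the Cantor normal form.

Less is known for trees. Delhommé [2004] showed that the tree-automatic ordinals are those below $\omega^{\omega^\omega}$. Huschenbett [2013] and, independently, Jain et al. [2016] extended this by showing that the FC-rank is always below $\omega^\omega$. On the algorithmic side, Huschenbett [2012] decided whether an order that is promised to be scattered is word-automatic. Jain et al. [2019] decided isomorphism of ordinals that come with an automaton for addition. Kuske [2014] proved that isomorphism of scattered tree-automatic orders is undecidable. To our knowledge, it has remained open whether scatteredness is decidable and whether the FC-rank is computable.

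The procedure for words fails here because it would have to pass through limit stages. Even over finitely many stages, its direct analysis gives a tower of exponentials, since each condensation adds quantifier alternations.

We answer both questions positively. For deterministic automata, we decide scatteredness in exponential time. We compute the FC-rank in triple exponential time for scattered orders and in five-fold exponential time in general. We also show that, for a fixed order, the complement of the $\alpha$th condensation has an automaton whose size is polynomial in the coefficients of $\alpha$. For well-orders, our bounds give the Cantor normal form in elementary time.

Our plan comes from Klaedtke's [2008] bound on the automata for Presburger arithmetic. Instead of following the automata constructions, he eliminated the quantifiers, counted the distinct ingredients of the resulting atoms, and built one automaton from these ingredients. Related bounds were obtained by Eisinger [2008] and by Durand-Gasselin and Habermehl [2012]. In our setting the elimination method has to be supplied first. Its atoms speak about a fixed stock of orders, which play the role of Klaedtke's homogeneous terms. Each atom has a bounded number of integer parameters, which play the role of his constants. We rebuild the automaton from the atoms at every stage, so blow-ups do not accumulate. A threshold on the parameters then takes us through the limit stages.

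Section 2 fixes notation. Section 3 contains the elimination method and the automata. In §4, we bound the parameters and prove the main result. Section 5 gives a lower bound, and §6 concludes.

## 2. Preliminaries

### 2.1 Linear Orders

For a relation $P$ and sets $Y,Z$, we write $Y\,P\,Z$ if $yPz$ for all $y\in Y$ and $z\in Z$. A set is *$P$-free* if no two of its elements are related by $P$.

Let $\sim_0$ be equality. Let $x\sim_{\alpha+1}y$ if only finitely many $\sim_\alpha$-classes meet the interval between $x$ and $y$, and take unions at limits. The FC-rank $\mathrm{FC}(L)$ is the stage at which this sequence becomes constant. For $x<y$, the final relation holds iff $[x,y]$ is scattered [Rosenstein 1982, Ch. 5].

We mostly use a variant, which we simply call *rank*:

- $\operatorname{rk}X\ge0$ iff $X\neq\emptyset$.
- $\operatorname{rk}X\ge\alpha+1$ iff for every $m$ there are subsets $Y_1<\dots<Y_m$ of $X$ of rank at least $\alpha$.
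- For a limit $\alpha$, $\operatorname{rk}X\ge\alpha$ iff $\operatorname{rk}X\ge\beta$ for all $\beta<\alpha$.

A non-scattered set has rank at least $\alpha$ for every $\alpha$. A well-ordered set has rank at least $\alpha$ iff its order type is at least $\omega^\alpha$. For $x<y$, induction on $\alpha$ gives

$$x\sim_\alpha y\iff \operatorname{rk}[x,y]<\alpha. \tag{1}$$

For the successor step, note that infinitely many $\sim_\alpha$-classes provide arbitrarily many disjoint intervals of rank at least $\alpha$. Conversely, points chosen from $Y_1,Y_3,Y_5,\dots$ lie in distinct classes. By (1), $\mathrm{FC}(L)$ is the least $\alpha$ such that no scattered interval $[x,y]$ with $x<y$ has rank at least $\alpha$.

A *separation* is a relation $P\subseteq{<}$ such that $x'\le x$, $xPy$, and $y\le y'$ imply $x'Py'$. Every separation is transitive. A *family* is a collection of nonempty subsets that is closed under supersets. It is *prime* if it contains $X$ or $Y$ whenever it contains $X\cup Y$. For a family $\mathcal F$, define

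$$\partial^P_{-1}\mathcal F=\{X: Y\,P\,Z\text{ for some }Y,Z\subseteq X\text{ in }\mathcal F\},\qquad \partial^P_{d+1}\mathcal F=\bigcap_{m\ge1}(\partial^P_d)^m\mathcal F .$$

We omit $P$ when it is clear. These operators are monotone, and whether $X\in\partial_d\mathcal F$ depends only on the members of $\mathcal F$ that are subsets of $X$.

**Lemma 2.1.** *Let $d\ge0$.*

(a) *$\partial_d\mathcal F\subseteq\partial_{d-1}\mathcal F\subseteq\mathcal F$ and $\partial_d\partial_{-1}\mathcal F=\partial_d\mathcal F$.*

(b) *$\partial_d(\mathcal F\cup\mathcal G)=\partial_d\mathcal F\cup\partial_d\mathcal G$.*

(c) *If $\mathcal F$ is prime, then so is $\partial_d\mathcal F$.*

(d) *Let $g$ be an inclusion-preserving map from the subsets of one order to those of another, such that $YP'Z$ implies $g(Y)\,P\,g(Z)$ for nonempty $Y,Z$. If $g$ maps $\mathcal F'$ into $\mathcal F$, then it maps $\partial_d^{P'}\mathcal F'$ into $\partial_d^P\mathcal F$.*

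(e) *$\partial_d^<\{X:\operatorname{rk}X\ge\alpha\}=\{X:\operatorname{rk}X\ge\alpha+\omega^d\}$.*

*Proof.* A set lies in $\partial_{-1}^m\mathcal F$ iff it includes a $P$-chain of $2^m$ members of $\mathcal F$. So it lies in $\partial_0\mathcal F$ iff it includes arbitrarily long such chains. This gives all claims for $d=0$, where (b) and (c) use the pigeonhole principle. To pass from $d$ to $d+1$, apply the claim for $d$ repeatedly and intersect. For (b) and (c), use that the iterates decrease. ∎

In particular, if a finite union has rank at least $\alpha<\omega^\omega$, then so does one of its parts.

### 2.2 Automata over Finite Trees

Let $\Sigma$ be an alphabet with a blank symbol $\square$. A *tree* is a map $\{0,1\}^*\to\Sigma$ that is blank at all but finitely many nodes. Ordinary finite trees and words are included by padding. We write $\square$ also for the blank tree, and $a(x_0,x_1)$ for the tree with root label $a$ and subtrees $x_0,x_1$. A tuple of trees is a tree over a product alphabet.

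A run of a *nondeterministic tree automaton* (NTA) labels a finite full binary tree whose inner nodes include all non-blank nodes of the input. Leaves carry initial states, inner nodes obey the transitions, and an accepting run has a final state at the root. This is the usual model up to polynomial translations. A *deterministic* automaton assigns a state to every tree, and the state of $a(x_0,x_1)$ is a function of $a$ and the states of $x_0,x_1$.

Besides the standard closure properties and the polynomial emptiness test, we use one result.

**Theorem 2.2** [To and Libkin 2008; Bergsträßer et al. 2022]. *Given an NTA for a transitive binary relation $G$, one can decide in polynomial time whether there are distinct trees $x_1,x_2,\dots$ with $x_iGx_j$ for all $i<j$.*

From now on, $(L,<)$ is a nonempty linear order given by deterministic automata for $L$ and $<$. The *color* $c(x,y)$ of two arbitrary trees consists of the state of the order automaton on $(x,y)$ and the state of the domain automaton on $x$. Let $Q$ be the product of the two state sets and $n=|Q|$. There are functions $\delta_{ab}$ with

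$$c\bigl(a(x_0,x_1),b(y_0,y_1)\bigr)=\delta_{ab}\bigl(c(x_0,y_0),c(x_1,y_1)\bigr).$$

We identify a set of colors with the relation that it defines. Running times are stated up to a factor polynomial in $|\Sigma|$.

## 3. Automata Constructions

In this section, we construct automata for statements such as $\operatorname{rk}[x,y]\ge\alpha$. We decompose intervals into products (§3.1), generalize rank conditions (§3.2), and show how the generalized conditions split over a product (§3.3, §3.4). The automata are given in §3.5.

### 3.1 Frames and Boxes

The decomposition in this subsection is due to Delhommé [2004]; see also Huschenbett [2013].

A *sort* is a class of trees $z$ with the same triple $(c(z,z),c(z,\square),c(\square,z))$. The domain $L$ is a union of sorts. For sorts $T_0,T_1$, the set $a(T_0,T_1)$ lies within one sort.

A *frame* is a pair $\mathfrak f=(T,F)$, where $T$ is a sort and $F\subseteq Q$ defines a strict linear order $<$ on $T$. There are at most

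$$k:=n^3\,2^n$$

frames. We regard each sort $T\subseteq L$ as a frame with the order of $L$. A *separation of $\mathfrak f$* is a set of colors $P\subseteq F$ that defines a separation on $T$. These sets include $\emptyset$ and $F$, and they are closed under union and intersection.

Suppose $a(T_0,T_1)\subseteq T$. Then $\mathfrak f$ *induces* the frame $\mathfrak f_0=(T_0,F_0)$, where $F_0=\{q:\delta_{aa}(q,c(y,y))\in F\}$ for any $y\in T_1$. Each map $x\mapsto a(x,y)$ is an order embedding of $\mathfrak f_0$ into $\mathfrak f$. The frame $\mathfrak f_1=(T_1,F_1)$ is defined symmetrically.

A *skeleton* is a finite term built from sorts by the operations $a(\cdot,\cdot)$. The set $X$ that it denotes is a *box*. If $X$ lies in a frame, then each node $u$ of the skeleton has a sub-box $X_u$ and an induced frame $\mathfrak f_u=(T_u,F_u)$ with $X_u\subseteq T_u$. At a leaf, $X_u=T_u$, so each leaf frame embeds into $X$. A skeleton *covers* a tree if every non-blank node of the tree is an inner node of the skeleton.

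For a sort $T$, trees $x,y$, and $W\subseteq Q^4$, we define the *cell*

$$T_W(x,y)=\{z\in T:(c(x,z),c(z,x),c(y,z),c(z,y))\in W\}.$$

Intervals with endpoints in a frame are cells. So are the intersections of sorts with intervals that have endpoints in $L$.

**Lemma 3.1.** *The cell $T_W(x,y)$ is a finite union of boxes whose skeletons cover $x$ and $y$.*

*Proof.* Fix a shape of skeleton that covers $x$ and $y$. The finitely many boxes of this shape partition the set of all trees. The subtrees of $x$ and $y$ at the leaves are blank. Hence the sort of $z$ and the four colors are constant on each box. ∎

The rank of a box is not determined by the order types of its leaves.

*Example 3.2.* Order the finite sequences of natural numbers by length and then lexicographically. This gives $\omega^\omega$. The lexicographic order on pairs of sequences has rank $\omega\cdot2$. If we compare both lengths first and the entries afterwards, the rank is $\omega+1$. Both orders are tree-automatic, and they induce the same orders on the factors.

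### 3.2 Patterns

We therefore record at which scales a set acquires its rank.

**Definition 3.3.** A *label* of a frame is a pair $(P,U)$ of its separations. A *pattern* is a sequence of *rounds*

$$\pi=(d_1,P_1,U_1)\cdots(d_r,P_r,U_r)$$

with *degrees* $d_1\ge\dots\ge d_r\ge0$ and labels satisfying $P_1\supseteq\dots\supseteq P_r$ and $U_1\supseteq\dots\supseteq U_r$. It is *open* if $U_r=\emptyset$. We define a family $[\![\pi]\!]$ by induction. For the empty pattern, it consists of all nonempty sets. A set lies in $[\![\sigma(d,P,U)]\!]$ iff it has a $U$-free subset in $\partial^P_d[\![\sigma]\!]$. If $X\in[\![\pi]\!]$, we say that $X$ *realizes* $\pi$ and write $X\models\pi$.

By Lemma 2.1, every family $[\![\pi]\!]$ is prime. The *ordinal of $\pi$* is $\omega^{d_1}+\dots+\omega^{d_r}$. If all labels are $(F,\emptyset)$, then $X\models\pi$ says that $\operatorname{rk}X$ is at least this ordinal.

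An *atom* is a statement $T\models\pi$, where $\pi$ is a pattern of a frame $(T,F)$. Atoms have no free variables.

A pattern with degrees at most $k$ is determined by $\kappa:=k+1+2n$ numbers. These are the multiplicity of each degree and, for each color $q$, the number of rounds with $q\in P_s$ and the number with $q\in U_s$. Hence a frame has at most

$$(r+1)^\kappa \tag{2}$$

such patterns with at most $r$ rounds.

### 3.3 The Order on a Product

We show that, after a finite partition of the factors, a product is ordered by its most significant coordinate. A statement of this kind for first-order definable orders on tuples of word positions is the domination lemma of Bojańczyk, Kiefer, and Lhote [2019].

For $x\le y$ in a frame, the *magnitude* $\mu(x,y)=\mu(y,x)$ is the set of separations $P$ of the frame with $xPy$. It is empty iff $x=y$, and it can only grow when the interval is widened.

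**Lemma 3.4.** *Every frame $(T,F)$ has a finite partition into sets $A$, called* uniform, *with the following properties.*

(i) *The magnitudes of pairs from $A$ are linearly ordered by inclusion.*

(ii) *$\mu(x,z)\subseteq\mu(x,y)\cup\mu(y,z)$ for all $x,y,z\in A$.*

(iii) *For $x<y$ in $A$, there is $w\in T$ with $x<w<y$ and $\mu(x,w)=\mu(w,y)=\mu(x,y)$.*

*Proof.* Fix a separation $P$ and a maximal $P$-chain $C\subseteq T$. Let $\iota(x)=\{g\in C:g\le x\}$. Call two initial segments of $C$ close if they differ in finitely many elements, and choose one segment from each closeness class. Number each segment by the signed size, modulo 3, of its difference from the chosen one. Distinct segments with the same number differ in at least three elements.

Classify $x$ by the number of $\iota(x)$ and by whether some $w$ satisfies $wPx$ and $\iota(w)=\iota(x)$. Let $x<y$ be in the same class.

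- If $\iota(x)\ne\iota(y)$, there are $g_1,g_2,g_3\in C$ with $x<g_1<g_2<g_3\le y$. Hence $xPg_2$ and $g_2Py$.
- If $\iota(x)=\iota(y)$, then $xPy$ fails. Otherwise, since $x$ is classified like $y$, there is $w$ with $wPx$ and $\iota(w)=\iota(x)$. Every $g\in C$ then satisfies $g\le w$ or $g>y$. So $x\notin C$ and $C\cup\{x\}$ is a $P$-chain, contradicting maximality.

Thus, within a class, $P\in\mu(x,y)$ iff $\iota(x)\neq\iota(y)$. Take the common refinement of these partitions over all $P$. This gives (ii). For (iii), apply the first case to the separation $P=\bigcap\mu(x,y)$.

Finally, refine by the set $\{\mu(x,y):y\in T,\ y\ge x\}$. This set is a chain, and it contains the magnitude of every pair from the class of $x$. This gives (i). ∎

For the rest of §3.3 and in §3.4, fix a frame $\mathfrak f=(T,F)$ and $a(T_0,T_1)\subseteq T$. Write $\langle x,y\rangle$ for $a(x,y)$. We call the coordinates *side 0* and *side 1*. Every statement below also holds with the sides exchanged.

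For a separation $P$ of $\mathfrak f$ and $y,y'\in T_1$, the set $\{q\in F_0:\delta_{aa}(q,c(y,y'))\in P\}$ is a separation of $\mathfrak f_0$. So, if $p<p'$, $x<x'$, and $\mu(p,p')\subseteq\mu(x,x')$ in $\mathfrak f_0$, then

$$\langle p,y\rangle\,P\,\langle p',y'\rangle\ \Longrightarrow\ \langle x,y\rangle\,P\,\langle x',y'\rangle. \tag{3}$$

Let $x<x'$ in $T_0$ and $y<y'$ in $T_1$. The first pair *outweighs* the second if $\langle x,y'\rangle<\langle x',y\rangle$. Otherwise, the second outweighs the first. By (3) with $P=F$, the winner still wins if it is replaced by a pair of at least the same magnitude. Since exactly one pair wins, the loser still loses if it is replaced by a pair of at most the same magnitude. Outweighing is therefore a relation between magnitudes. By convention, every nonempty magnitude outweighs the empty one.

Fix uniform sets $A_i\subseteq T_i$. Let $\Lambda_i$ be the chain of nonempty magnitudes of pairs from $A_i$. Order the disjoint union $\Lambda_0\sqcup\Lambda_1$ by inclusion within a side and by outweighing across the sides. The monotonicity just observed excludes cycles of length three, so this is a linear order. Add a least element $\bot$ for the empty magnitude.

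The *level* $\ell(z,z')$ of two points of $\langle A_0,A_1\rangle$ is the larger of the magnitudes of their two coordinate pairs. The *diameter* of a nonempty set is the largest level of a pair from it. For $j\in\Lambda_0$, let

$$\phi(j)=\mu(\langle x,y\rangle,\langle x',y\rangle),\qquad\text{where }\mu(x,x')=j.$$

This is independent of $x,x'$ by (3), and of $y$ because $c(y,y)$ is constant on $T_1$. Define $\phi$ on $\Lambda_1$ symmetrically.

**Lemma 3.5.** *Let $x,x'\in T_0$ and $y,y'\in T_1$, and let $j\in\Lambda_0$ outweigh $\mu(y,y')$.*

(a) *If $x<x'$ and $\mu(x,x')\supseteq j$, then $\langle x,y\rangle P\langle x',y'\rangle$ for all $P\in\phi(j)$.*

(b) *If $\mu(x,x')\subseteq j$, then $\mu(\langle x,y\rangle,\langle x',y'\rangle)\subseteq\phi(j)$.*

*Moreover, the following hold on $\langle A_0,A_1\rangle$.*

(c) *The map $\phi$ is monotone. Distinct points of level $j$ have magnitude $\phi(j)$, and they are ordered like their coordinates on the side of $j$.*

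(d) *If $z_1\le z_2\le z_3\le z_4$, then $\ell(z_2,z_3)\le\ell(z_1,z_4)$.*

*Proof.* Let $y^-$ and $y^+$ be the smaller and the larger of $y,y'$. By Lemma 3.4(iii), there are $p_1<p_2<p_3$ in $T_0$ such that all three pairs have magnitude $j$. Then $\langle p_1,y^+\rangle<\langle p_2,y^-\rangle$ and $\langle p_2,y^+\rangle<\langle p_3,y^-\rangle$.

(a) We have $\langle p_1,y\rangle<\langle p_2,y'\rangle$ and $\langle p_2,y'\rangle P\langle p_3,y'\rangle$. Hence $\langle p_1,y\rangle P\langle p_3,y'\rangle$. Apply (3).

(b) Assume $x\le x'$. Both points lie between $\langle x,y^-\rangle$ and $\langle x',y^+\rangle$, and

$$\mu(\langle x,y^-\rangle,\langle x',y^+\rangle)\subseteq\mu(\langle p_1,y^-\rangle,\langle p_2,y^+\rangle)\subseteq\mu(\langle p_1,y^-\rangle,\langle p_3,y^-\rangle)=\phi(j).$$

If $x<x'$, the first inclusion is (3). If $x=x'$, replace both by $p_1$, which preserves the color, and then widen the interval.

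(c) The second sentence follows from (a) and (b), since $F\in\phi(j)$. Monotonicity follows from (b). Take $y=y'$ for two levels on the same side, and $x=x'$ for levels on different sides.

(d) It suffices to show, for $z<z'<z''$, that $\ell(z,z'')\ge j:=\max\{\ell(z,z'),\ell(z',z'')\}$. Say $j\in\Lambda_0$. By Lemma 3.4(i) and (ii), the relation $\mu(x,x')\subsetneq j$ is an equivalence on $A_0$ with convex classes. By (c), a step of level $j$ moves coordinate 0 to a later class. A step of lower level keeps it in its class. So the coordinates of $z$ and $z''$ on side 0 lie in different classes. ∎

### 3.4 Eliminating a Pattern

The elimination step is a composition theorem in the style of Feferman and Vaught [1959].

**Definition 3.6.** A *split* of a pattern $\pi$ of $\mathfrak f$ assigns to each round $s$ a side $i$ and a label $(P'_s,U'_s)$ of $\mathfrak f_i$. The rounds $(d_s,P'_s,U'_s)$ on side $i$ must form a pattern $\pi_i$. For a round $s$ on side 0, let $V_s=U'_t$, where $t$ is the last round before $s$ on side 1, and let $V_s=F_1$ if there is none. We require, for all $x,x'\in T_0$ and all $V_s$-free $\{y,y'\}\subseteq T_1$:

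- (S1) If $xP'_sx'$, then $\langle x,y\rangle P_s\langle x',y'\rangle$.
- (S2) If $\{x,x'\}$ is $U'_s$-free, then $\{\langle x,y\rangle,\langle x',y'\rangle\}$ is $U_s$-free.

The rounds on side 1 must satisfy the symmetric conditions.

A split remains a split when a round is deleted, or repeated in place, both in $\pi$ and on its side. Indeed, the sets $V_s$ can only grow, which weakens the conditions.

**Theorem 3.7.** *Let $X_i\subseteq T_i$. Then $\langle X_0,X_1\rangle\models\pi$ iff $X_0\models\pi_0$ and $X_1\models\pi_1$ for some split of $\pi$. If $\pi$ is open, the pattern that receives its last round can be chosen open.*

*Proof.* Both directions use induction on the number $r$ of rounds, and the case $r=0$ is trivial. For $r>0$, write $\pi=\sigma(d,P,U)$.

(⇐) Say round $r$ is on side 0. Shrink $X_0$ to a $U'_r$-free set and $X_1$ to a $V_r$-free set that still realize $\pi_0$ and $\pi_1$. If $\pi_1$ is empty, take a singleton for $X_1$. By the induction hypothesis and (S1), Lemma 2.1(d) applies to the map $Y\mapsto\langle Y,X_1\rangle$. It gives $\langle X_0,X_1\rangle\in\partial_d^P[\![\sigma]\!]$. This set is $U$-free by (S2).

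(⇒) Since $[\![\pi]\!]$ is prime, we may assume that each $X_i$ lies in a uniform set $A_i$. A *plan* for $\pi$ is a sequence of levels

$$j_1\le j'_1\le j_2\le j_2'\le\dots\le j_r\le j'_r$$

such that $j_s$ and $j'_s$ lie in the same $\Lambda_i$, $P_s\in\phi(j_s)$, and $U_s\notin\phi(j'_s)$. Put $j'_0=\bot$.

For $j\in\Lambda_i$, let $P^j$ be the intersection of the separations in $j$, and let $U^j$ be the union of the separations of $\mathfrak f_i$ outside $j$. An increasing pair lies in $P^j$ iff its magnitude includes $j$. A pair is $U^j$-free iff its magnitude is included in $j$. Given a plan, we put round $s$ on the side of $j_s$ with the label $(P^{j_s},U^{j'_s})$. By Lemma 3.5(a) and (b), this is a split. It therefore suffices to prove the following claim, where $\mathrm{pr}_i$ is the projection to side $i$.

*Claim. If $X\subseteq\langle A_0,A_1\rangle$ realizes $\pi$, then there is a plan such that $\mathrm{pr}_iX\models\pi_i$ for $i=0,1$ and $X$ has diameter at least $j'_r$.*

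We may shrink $X$ to a $U$-free member of $\partial_d[\![\sigma]\!]$. From now on, all subsets of the product are subsets of $X$. For each plan for $\sigma$, the sets that satisfy the conclusion with this plan form a family. By the induction hypothesis, these finitely many families cover $[\![\sigma]\!]$. By Lemma 2.1(b), $X\in\partial_d\mathcal G$ for one such family $\mathcal G$. Let its plan end in $j'_{r-1}$ and yield the patterns $\sigma_0,\sigma_1$.

Put $\mathcal G^m=\partial_{d-1}^m\mathcal G$. Each $\mathcal G^m$ contains $X$. The least diameter of a member of $\mathcal G^m$ does not decrease with $m$, so it has a constant value $j$ from some $m_0\ge1$ on. Members of $\mathcal G^{m_0}$ lie in $\mathcal G$ and contain a $P$-pair. Hence $j\ge j'_{r-1}$, $j\neq\bot$, and $P\in\phi(j)$.

Say $j\in\Lambda_0$. Let $j_r=j$, and let $j'_r$ be the largest magnitude of a pair from $\mathrm{pr}_0X$. Then $j'_r$ lies between $j$ and the diameter of $X$. Since $X$ is $U$-free, Lemma 3.5(c) gives $U\notin\phi(j'_r)$. We thus have a plan for $\pi$. Moreover, $\mathrm{pr}_1X\models\sigma_1$, and $\mathrm{pr}_0X$ is $U^{j'_r}$-free. It remains to show that $\mathrm{pr}_0X\in\partial_d^{P^j}[\![\sigma_0]\!]$.

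Write $\mathcal H\rhd\mathcal F$ if $\mathcal H\subseteq\mathcal G^{m_0}$ and $\mathrm{pr}_0Y\in\mathcal F$ for every $Y\in\mathcal H$ of diameter $j$. For instance, $\mathcal G^{m_0}\rhd[\![\sigma_0]\!]$. We show for all $e\ge-1$ that

$$\mathcal H\rhd\mathcal F\quad\Longrightarrow\quad(\partial^P_e)^2\mathcal H\ \rhd\ \partial_e^{P^j}\mathcal F. \tag{4}$$

Let $e=-1$, and let $Y\in\partial_{-1}^2\mathcal H$ have diameter $j$. It includes members $Y_1<Y_2<Y_3$ of $\mathcal H$. Each has diameter exactly $j$, by the minimality of $j$. So their projections lie in $\mathcal F$. By Lemma 3.5(d), every pair in $Y_1\times Y_3$ has level $j$. By Lemma 3.5(c), $\mathrm{pr}_0Y_1\,P^j\,\mathrm{pr}_0Y_3$, as required. To pass from $e$ to $e+1$, iterate (4) to obtain $\partial_e^{2m}\mathcal H\rhd\partial_e^m\mathcal F$, and intersect over $m$.

Iterating (4) with $e=d-1$ gives $\mathcal G^{m_0+2m}\rhd\partial_{d-1}^m[\![\sigma_0]\!]$. For every $m$, the set $X$ has a subset of diameter $j$ in $\mathcal G^{m_0+2m}$. So $\mathrm{pr}_0X\in\partial_{d-1}^m[\![\sigma_0]\!]$ for every $m$, which proves the claim.

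Finally, if $U=\emptyset$, we can replace $U'_r$ by $\emptyset$. Condition (S2) is trivial for this round, and no other condition mentions $U'_r$. ∎

### 3.5 The Automaton for a Pattern

A *derivation* of $\pi$ on a box assigns a pattern $\pi_u$ of $\mathfrak f_u$ to each node $u$ of the skeleton. The root receives $\pi$, the children of a node receive the two parts of a split of its pattern, and the atom $T_u\models\pi_u$ is true at each leaf. By Theorem 3.7, a box realizes $\pi$ iff it has a derivation of $\pi$. In a derivation, $X_u\models\pi_u$ holds at every node.

**Theorem 3.8.** *Let $\pi$ be a pattern of $(T,F)$ with $r$ rounds and degrees at most $k$. The relation $\{(x,y):T_W(x,y)\models\pi\}$ has an NTA with at most $kn^4(r+1)^\kappa$ states.*

*The NTA can be built in time polynomial in this number from the truth values of the atoms whose degree sequence is a subsequence of that of $\pi$. If $\pi$ is open, then only the open atoms are needed among those with $r$ rounds.*

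*Proof.* By Lemma 3.1 and primeness, the cell realizes $\pi$ iff it includes a box whose skeleton covers $x,y$ and which has a derivation of $\pi$. The NTA guesses the skeleton and the derivation.

Its state at a node $u$ consists of $\mathfrak f_u$, $\pi_u$, and the four colors between an element of $X_u$ and the subtrees of $x,y$ at $u$. A state is initial if its atom is true and its colors are those between its sort and $\square$. A transition guesses the letter of the skeleton. It checks the sorts, the induced frames, and the split, and it computes the colors with $\delta$. A state is final if it carries $(T,F)$, $\pi$, and a tuple from $W$. The number of states is bounded by (2). The statement on open patterns follows from Theorem 3.7.

Being a frame, being a separation, and the conditions (S1) and (S2) are universal statements about boundedly many trees. They reduce to emptiness tests on product automata. Whether two given patterns interleave to a split is decided by dynamic programming, since the condition on a round depends only on how many earlier rounds lie on each side. ∎

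Together with (1), this bounds the automata for the condensations.

**Corollary 3.9.** *If $\alpha=\omega^kc_k+\dots+\omega c_1+c_0$, then the complement of $\sim_\alpha$ in $L^2$ has an NTA with $2^{O(n)}(1+c_0+\dots+c_k)^\kappa$ states.*

## 4. An Upper Bound on the Automata Size

Two tasks remain. We must bound the patterns that are needed, and we must evaluate their atoms. We bound the degrees in §4.1 and the number of rounds in §4.2. The atoms are evaluated in §4.3.

### 4.1 Bounding the Degrees

**Lemma 4.1.** *A finite union of boxes in $L$, or in a frame, is scattered iff its rank is below $\omega^k$. In time $2^{O(n)}$, one can compute the set of non-scattered frames and an NTA for the pairs $x<y$ of $L$ such that $[x,y]$ is not scattered.*

*Proof.* Let $\Phi_d$ be the set of frames of rank at least $\omega^d$. A box has rank at least $\omega^d$ iff one of its leaf frames lies in $\Phi_d$. Indeed, leaf frames embed into the box, and in a derivation of $(d,F,\emptyset)$ some leaf receives the round. This fact is essentially the indecomposability result of Huschenbett [2013].

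For a set $\Psi$ of frames, say that $[x,y]$ is *$\Psi$-large* if it includes a box whose skeleton covers $x,y$ and has a leaf frame in $\Psi$. This relation has an NTA with $2^{O(n)}$ states. To obtain it, replace the pattern in the states of Theorem 3.8 by a flag that records whether such a leaf has occurred.

Let $\Gamma(\Psi)$ be the set of frames with points $x<y<z<x'<y'$ such that $[x,y]$ and $[x',y']$ are $\Psi$-large. The operator $\Gamma$ is monotone, and it is computable by emptiness tests. Start with the set $\Psi_0$ of all frames, and let $\Psi_{d+1}=\Gamma(\Psi_d)$. The sequence decreases, so $\Psi_k$ is a fixed point.

A frame in $\Phi_{d+1}$ has subsets $Y_1<\dots<Y_7$ of rank at least $\omega^d$. Choose the five points from $Y_1,Y_3,Y_4,Y_5,Y_7$. By Lemma 3.1, both intervals are $\Phi_d$-large. Hence $\Phi_{d+1}\subseteq\Gamma(\Phi_d)$, and so $\Phi_k\subseteq\Psi_k$.

Every frame in $\Psi_k$ includes two copies of frames in $\Psi_k$ with a point between them. If we repeat this inside the copies, the middle points form a dense suborder. So the frames in $\Psi_k$ are not scattered. Since non-scattered frames lie in $\Phi_k$, the set $\Phi_k=\Psi_k$ consists exactly of the non-scattered frames.

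It follows that a finite union of boxes of rank at least $\omega^k$ is not scattered. The converse is clear. In particular, an interval is non-scattered iff it is $\Psi_k$-large. ∎

### 4.2 Bounding the Number of Rounds

Fix a degree $d\le k$. We show that a frame that realizes sufficiently many rounds of degree $d$ realizes arbitrarily many. The threshold must be polynomial in the number of preceding rounds, since an exponential dependence would produce a tower of height $k$.

A *scheme* $\tau=(\mathfrak f,\sigma,S)$ consists of:

- a frame $\mathfrak f=(T,F)$;
- a pattern $\sigma$ of $\mathfrak f$ with degrees in $\{d+1,\dots,k\}$;
- a set $S$ of labels that is a chain under componentwise inclusion and whose members are included in every label of $\sigma$.

The *weight* of $\tau$ is the number $|\sigma|$ of rounds of $\sigma$. An *instance of length $m$* is a pattern $\sigma\rho$, where $\rho$ has $m$ rounds, all of degree $d$ and with labels in $S$. For $X\subseteq T$, let $N_\tau(X)$ be the supremum of the lengths of the instances that $X$ realizes, or $-\infty$ if there are none. Put $N(\tau)=N_\tau(T)$.

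A chain $S$ has at most $2n+1$ members. Counting as for (2), there are at most

$$K(r):=K_0\,(r+1)^\kappa,\qquad K_0:=k\,(2n+2)^{2n+1},$$

schemes of weight at most $r$.

Consider a derivation of an instance of $\tau$ of length $M$ on a box $X$. Write $\pi_u=\sigma_u\rho_u$, where $\rho_u$ consists of the rounds of degree $d$, and let $M_u=|\rho_u|$. Let $\tau_u$ be the scheme formed by $\mathfrak f_u$, $\sigma_u$, and the labels of $\rho_u$. At an inner node, both $M_u$ and the weight of $\tau_u$ are the sums of their values at the children. Also $N_{\tau_u}(X_u)\ge M_u$. For $Z\subseteq T_u$, let $X[u:=Z]$ be the set obtained by replacing the sub-box at $u$ with $Z$.

**Lemma 4.2.** *$N_\tau(X[u:=Z])\ge M-M_u+N_{\tau_u}(Z)$.*

*Proof.* Let $v$ be an inner node with letter $a$ and children $v0,v1$. Every instance of $\tau_{vi}$ arises from $\pi_{vi}$ by deleting and repeating rounds of degree $d$. Doing the same in $\pi_v$ gives an instance of $\tau_v$ together with a split. By Theorem 3.7,

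$$N_{\tau_v}(a(Z_0,Z_1))\ge N_{\tau_{v0}}(Z_0)+N_{\tau_{v1}}(Z_1)$$

whenever both summands are nonnegative. Apply this along the path from $u$ to the root. ∎

**Lemma 4.3.** *If $1\le N(\tau)<\infty$, then $N_\tau(X)=N(\tau)-1$ for some box $X$.*

*Proof.* Let $I$ be the finite set of instances of length $N(\tau)$ that $T$ realizes. Choose $\pi(d,P,U)\in I$ whose last label is least under inclusion. Let $\mathcal F=\bigcup_{\pi'\in I}[\![\pi']\!]$.

Suppose that every interval $[x,y]$ realizing $\pi$ lies in $\mathcal F$. A member of $\partial_{-1}^2[\![\pi]\!]$ includes sets $Y_1<Y_2<Y_3$ that realize $\pi$. Its convex hull includes a closed interval around $Y_2$ and therefore lies in $\mathcal F$. Taking convex hulls preserves $Y\,P\,Z$ and $U$-freeness.

Now $T$ has a $U$-free subset in $\partial_d^P[\![\pi]\!]=\partial_d^P\partial_{-1}^2[\![\pi]\!]$. By Lemma 2.1(d) and (b), the hull of this subset lies in $\partial_d^P[\![\pi']\!]$ for some $\pi'\in I$. By the choice of $(P,U)$, the sequence $\pi'(d,P,U)$ is an instance. It has length $N(\tau)+1$ and is realized by $T$, a contradiction.

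So some interval $[x,y]$ realizes $\pi$ but no instance of length $N(\tau)$. By Lemma 3.1 and primeness, the same is true of one of its boxes. ∎

We use the following counting argument twice.

**Lemma 4.4.** *Consider a finite acyclic graph in which each vertex has a value $N\in\mathbb N$ and a weight $w\in\mathbb N$. Assume the following.*

- *Vertices without successors have value less than $C$.*
- *Every other vertex has one or two successors, not necessarily distinct. Their values sum to at least $N-1$, and their weights sum to at most $w$.*
- *Paths have at most $K$ edges, and paths starting at weight 0 have at most $K_0$ edges.*

*Then $N<C\,2^{K_0}(1+wK)$ at every vertex.*

*Proof.* Let $h$ be the length of a longest path from the vertex. Induction on $h$ gives $N+1\le C2^h$. So $N+1\le D:=C2^{K_0}$ if $w=0$ or $h=0$. A second induction gives $N+1\le D(1+wh)$ in general, because for $w,h\ge1$ the successors yield $N+1\le D(2+w(h-1))\le D(1+wh)$. ∎

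Let $H(r):=2^{K_0}(1+rK(r))$.

**Theorem 4.5.** *Let $\tau$ be a scheme of weight at most $r$.*

(a) *If $N(\tau)<\infty$, then $N(\tau)<H(r)$.*

(b) *If the frame of $\tau$ is a well-order, $Y$ is a final segment of it, and $N_\tau(Y)<\infty$, then $N_\tau(Y)<H(r)^2$.*

*Proof.* (a) The vertices are the schemes of weight at most $r$ with $0\le N(\tau)<\infty$, and the value of $\tau$ is $N(\tau)$. Schemes of value 0 have no successors. For $N=N(\tau)\ge1$, take the box $X$ from Lemma 4.3 and a derivation of an instance of length $N-1$. Lemma 4.2 with $Z=T_u$ gives

$$M_u\le N(\tau_u)\le M_u+1$$

at every node. At a leaf we have $X[u:=T_u]=X$, and hence $N(\tau_u)=M_u$.

Let $u$ be a deepest node with $M_u=N-1$. If $u$ is a leaf, the successor of $\tau$ is $\tau_u$, which has value $N-1$. Otherwise, the successors are $\tau_{u0}$ and $\tau_{u1}$. Their values sum to at least $N-1$. Each value is less than $N$, because $M_{u0},M_{u1}\le N-2$.

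Values strictly decrease along a path, so no scheme repeats. Lemma 4.4 applies with $C=1$ and $K=K(r)$.

(b) Assume $M:=N_\tau(Y)\ge0$. Since $Y$ has a least element, it is a cell. So there is a box $X\subseteq Y$ with a derivation of an instance of length $M$. At a leaf, Lemma 4.2 gives $N(\tau_u)=M_u$, and hence $M_u<H(r)$ by (a).

Let $v$ be a descendant of $u$ with $\tau_u=\tau_v$. We claim that $M_u=M_v$. Every element of $X_u$ has the form $g(t)$, where $t\in X_v$ and $g$ inserts its argument at $v$ into a fixed context. The map $g$ embeds $\mathfrak f_v$ into $\mathfrak f_u$. These are the same well-order, so $g(t)\ge t$. Since $Y$ is a final segment, it follows that $X[v:=X_u]\subseteq Y$. Lemma 4.2 now gives $M\ge M-M_v+M_u$, which proves the claim.

Take the nodes as vertices, with value $M_u$ and weight $|\sigma_u|$. Given $u$, let $v$ be a deepest node at or below $u$ with $M_v=M_u$. If $v$ is a leaf, then $u$ has no successors. Otherwise, its successors are the children of $v$. Values strictly decrease along a path, so by the claim no scheme repeats. Lemma 4.4 applies with $C=H(r)$ and $K=K(r)$. ∎

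### 4.3 Main Result

Define $r_{k+1}=0$ and $r_d=r_{d+1}+H(r_{d+1})^2$ for $0\le d\le k$. A pattern is *short* if, for each $d\le k+1$, it has at most $r_d$ rounds of degree at least $d$. The ordinal of a short pattern is also called short. Deleting rounds preserves shortness.

We have $r+2+H(r)^2\le(r+2)^E$ for some $E=2^{O(n\log n)}$. Hence

$$r_0\le 2^{E^{k+1}}=2^{2^{2^{O(n)}}}.$$

By (2), the number of short patterns is at most triple exponential in $n$. The same holds for the size of their automata.

**Lemma 4.6.** *The truth values of all atoms with short patterns can be computed in triple exponential time.*

*Proof.* We treat the patterns by increasing ordinal. Among patterns with the same ordinal, the open ones come first. Atoms with the empty pattern are true. Consider an atom $T\models\sigma(d,P,U)$.

*Case 1: $U=\emptyset$ and $d>0$.* By the definition of $\partial_d$, the atom holds iff $T\models\sigma(d-1,P,\emptyset)^m$ for all $m$. By Theorem 4.5(a), it suffices to check $m=H(|\sigma|)$. This pattern is short and has a smaller ordinal, so its atom is known.

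*Case 2: $U=\emptyset$ and $d=0$.* For $x,z\in T$, let $xGz$ if there is $y\in T$ with $[x,y]\models\sigma$ and $yPz$. The relation $G$ is a separation, and Theorem 3.8 provides an NTA for it from known atoms.

The atom holds iff there are arbitrarily long finite $G$-chains. Indeed, a $G$-chain yields a $P$-chain of intervals that realize $\sigma$. Conversely, from a $P$-chain $Y_1,Y_2,\dots$ of sets that realize $\sigma$, we obtain a $G$-chain by choosing a point from every third set.

Arbitrarily long $G$-chains exist iff $G$ or its converse has an infinite chain. For the nontrivial direction, take $x_1Gx_2Gx_3$ in a set with arbitrarily long chains. If the part of the set up to $x_2$ has arbitrarily long chains, record $x_3$ and continue in that part. Otherwise, record $x_1$ and continue in the part from $x_2$ on. One alternative occurs infinitely often, and its recorded points form an infinite chain. So Theorem 2.2 decides the atom.

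*Case 3: $U\ne\emptyset$.* For each $x\in T$, the cells

$$\{z\ge x:\text{not }xUz\}\qquad\text{and}\qquad\{z\le x:\text{not }zUx\} \tag{5}$$

are $U$-free. Together they include every $U$-free set that contains $x$. By primeness, the atom holds iff one of these cells realizes $\sigma(d,P,\emptyset)$ for some $x$. Theorem 3.8 provides NTAs for these conditions from known atoms, and we test them for emptiness.

Each step takes time polynomial in $kn^4(r_0+1)^\kappa$. ∎

**Theorem 4.7.** *Given deterministic tree automata for a linear order $L$, one can*

(a) *decide in time $2^{O(n)}$ whether $L$ is scattered;*

(b) *compute $\mathrm{FC}(L)$ in five-fold exponential time, and in triple exponential time if $L$ is scattered;*

(c) *compute the Cantor normal form of $L$ in elementary time if $L$ is a well-order.*

*Proof.* (a) By Lemma 4.1, $L$ is scattered iff every sort $T\subseteq L$ is scattered, and the same lemma computes the scattered frames.

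(b) Let $U$ consist of the pairs $x<y$ such that $[x,y]$ is not scattered. If $L$ is scattered, then $U=\emptyset$. Otherwise, we determinize the NTA from Lemma 4.1 and add its state to the colors. This replaces $n$ by $2^{2^{O(n)}}$, and all parameters below refer to the new colors. In either case, $U$ is a separation of every frame $(T,F)$ with $T\subseteq L$ and the order of $L$.

Let $\beta$ be the least ordinal such that no $U$-free subset of $L$ has rank at least $\beta$. The cells (5) are scattered, so $\beta\le\omega^k$ by Lemma 4.1. Write $\beta=\omega^kc_k+\dots+c_0$.

Suppose $c_d\ge1$. Let $\sigma$ be the pattern for the terms of $\beta$ of degree above $d$, with all labels equal to $(F,U)$. For each sort $T\subseteq L$, consider the scheme $\tau=((T,F),\sigma,\{(F,U)\})$. Its instance of length $m$ is realized by some such sort iff the ordinal of this instance is below $\beta$. Hence $N(\tau)\le c_d$ for every sort, and $N(\tau)\ge c_d-1$ for some sort. By Theorem 4.5(a), $c_d\le H(|\sigma|)$. Thus $\beta$ is short.

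Scattered intervals are $U$-free, so $\mathrm{FC}(L)\le\beta$. A $U$-free set of rank at least $\alpha+1$ has two points that enclose a subset of rank at least $\alpha$, and the interval between them is scattered. So $\beta\le\mathrm{FC}(L)+1$. It follows that $\mathrm{FC}(L)$ is $\beta$ or its predecessor, and hence short.

By Lemma 4.6 and Theorem 3.8, we can test, for each short $\alpha$, whether some pair $x<y$ outside $U$ satisfies $\operatorname{rk}[x,y]\ge\alpha$. The least $\alpha$ for which the test fails is $\mathrm{FC}(L)$. The time is triple exponential in the number of colors.

(c) Each exponent $\gamma$ of the Cantor normal form is the rank of a final segment of $L$. It is therefore the rank of a final segment $Y$ of some sort. By Lemma 4.1, $\gamma<\omega^k$. The coefficient of $\omega^d$ in $\gamma$ equals $N_\tau(Y)$, where $\tau$ is formed from the higher terms of $\gamma$ and the label $(F,\emptyset)$. By Theorem 4.5(b), both $\gamma$ and $\gamma+1$ are short.

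For any $\gamma$, the coefficient of $\omega^\gamma$ in the Cantor normal form is the number of $x\in L$ such that

$$\operatorname{rk}\{z:z\ge x\}=\gamma\qquad\text{and}\qquad\operatorname{rk}[x',x)\ge\gamma\ \text{ for all }x'<x .$$

Indeed, the second condition says that the position of $x$ is a multiple of $\omega^\gamma$. The first then selects the starting points of the summands $\omega^\gamma$.

If $\gamma+1$ is short, we obtain an automaton for this finite set from those of Theorem 3.8 with a bounded number of determinizations. The depth of its trees is bounded linearly in the number of states, so they can be counted in elementary time. We do this for all such $\gamma$. ∎

If the input automata are nondeterministic, each bound grows by at most one exponential.

## 5. A Lower Bound

The threshold of Theorem 4.5 must be at least exponential in $n$, even at weight 0.

**Theorem 5.1.** *For every $m\ge1$, there is a well-order with $n=O(m)$ colors and FC-rank $2^m$.*

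*Proof.* Take the trees in which all nodes of depth less than $m$ carry $a$, each node $u$ of depth $m$ starts a path $u,u0,u00,\dots$ of $l_u\ge0$ letters $b$, and all other nodes are blank. A deterministic automaton with $m+3$ states recognizes them. Compare two trees at the lexicographically first node where they differ, with $\square<a<b$. This takes three states. The result is the lexicographic order on the tuples $(l_u)_u\in\mathbb N^{2^m}$, which has type $\omega^{2^m}$. ∎

For these orders, stepwise condensation needs exponentially many stages, although the rank is finite.

## 6. Conclusion

We showed that scatteredness of tree-automatic linear orders is decidable and that their FC-rank is computable, both in elementary time. Following Klaedtke's approach to Presburger arithmetic, we bounded the automata through the parameters of an elimination method. The two main ingredients were the splitting of patterns over products and a threshold that is polynomial in the number of preceding rounds.

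We do not claim that the running times are optimal. At weight 0, the threshold lies between single and double exponential in $n$, and the exact complexity of both problems remains open.
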